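# The Complexity of Avoiding Saddle Points in Partnership Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of selecting symmetric equilibria by their Morse index in partnership games, that is, symmetric two-player games with common payoffs. These equilibria are the KKT points of a quadratic form on the simplex. First, we show that finding one of positive fixed point index is complete for SOPL = PLS ∩ PPADS. To our knowledge, this is the first complete problem for SOPL whose input contains no circuit. Second, we show that avoiding only the saddle points of Morse index 2 is already PLS-complete. Lastly, we classify every set of forbidden positive Morse indices: the problem is CLS-complete if the set is empty, SOPL-complete if it is nonempty and contains only odd numbers, and PLS-complete if it contains an even number. All hardness results hold for nondegenerate games.

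**Keywords:** Equilibrium Selection · Quadratic Programming · Total Search Problems

## 1 Introduction

Games often have many equilibria, and not all of them are plausible outcomes. A classical way to tell them apart is the *fixed point index*, which labels each equilibrium of a nondegenerate game with +1 or −1 [19]. The labels sum to +1, so an equilibrium of positive index always exists. Positive index is necessary for stability under standard evolutionary dynamics [12], and it characterizes the so-called sustainable equilibria [10].

For general two-player games, the cost of this refinement is understood. Finding an arbitrary equilibrium is PPAD-complete [2, 3]. Kontogiannis, Panageas, Pollatos, and Yan [16] recently proved that finding one of positive index is PPADS-complete.

Less is known when the game has a potential. The basic example is a *partnership game*, in which both players receive the same payoff from a symmetric matrix $A$. Its symmetric equilibria are the Karush–Kuhn–Tucker (KKT) points of $y^\top Ay$ on the simplex. Building on Fearnley et al. [5], Ghosh and Hollender [6] showed that finding one is complete for CLS, which equals PLS ∩ PPAD [4].

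These results leave one combination open, and there is a natural candidate class for it. The class SOPL was introduced by Göös et al. [9] and later shown to equal PLS ∩ PPADS [7]. However, all SOPL-complete problems that we are aware of ask about an exponentially large object described by circuits. This leads to our first question:

> **Question 1.** Is finding a positive-index symmetric equilibrium of a partnership game complete for SOPL?

A potential also provides a finer invariant. The *Morse index* of an equilibrium counts its unstable directions. It is zero at local maxima, and the fixed point index records only its parity. Kontogiannis, Panageas, and Pollatos [15] showed that avoiding *all* strict saddle points of a smooth function under constraints is PLS-complete. One might expect the problem to become easier when only a few kinds of saddle points are excluded:

> **Question 2.** Can forbidding a single Morse index be as hard as forbidding all saddle points?

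Finally, a local maximum always exists, so every set of forbidden positive Morse indices defines a total search problem:

> **Question 3.** How does the complexity depend on the set of forbidden Morse indices?

### 1.1 Contributions

After proving upper bounds in Section 3, we show in Section 4 how to turn a piecewise linear function into a partnership game while controlling Morse indices. The idea that the KKT conditions of a quadratic program can perform backpropagation through a circuit is due to Fearnley et al. [5], and our gate penalty is a variant of theirs. What we add is an exact count of the negative eigenvalues at a KKT point.

In Section 5, we answer **Question 1** affirmatively, which completes Table 1. Following Hubáček and Yogev [14], we embed the lines of a graph as descending valleys. We do so in high dimension with two registers, in the style of [11, 18]. For CLS-hardness it would suffice that every KKT point lies near an end of a line. We need more: the quadratic program must have no KKT point of even Morse index anywhere near a source.

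**Table 1.** The complexity of equilibrium selection by fixed point index

| | Any equilibrium | Positive index |
|---|---|---|
| Bimatrix games | PPAD-complete [2] | PPADS-complete [16] |
| Partnership games (symmetric equilibria) | CLS-complete [6] | **SOPL-complete** (Theorem 2) |

In Section 6, we answer **Question 2**: forbidding Morse index 2 alone is PLS-complete. As in the two-dimensional constructions of [4, 13], we hide stationary points inside a local search instance. In Section 7, we combine our two constructions to answer **Question 3**. The result is shown in Table 2.

**Table 2.** The complexity of avoiding a set $X$ of positive Morse indices (Theorem 4)

| Forbidden set | Complexity |
|---|---|
| $X$ is empty | CLS-complete [6] |
| $X$ is nonempty and contains only odd numbers | **SOPL-complete** |
| $X$ contains an even number | **PLS-complete** |

The inclusions CLS ⊆ SOPL ⊆ PLS are strict in the black-box model [8]. Avoiding the single index 2 is thus complete for a larger class than avoiding all odd indices at once.

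## 2 Preliminaries

We write $\alpha^+=\max(\alpha,0)$, and $\|\cdot\|$ is the Euclidean norm. All input numbers are rational and encoded in binary. All reductions are polynomial-time many-one reductions between search problems.

### 2.1 Partnership Games and the Morse Index

A *partnership game* is a symmetric matrix $A\in\mathbb Q^{N\times N}$. For a mixed strategy $y$, let $\mathrm{BR}(y)=\arg\max_i (Ay)_i$. We call $y$ a *(symmetric) equilibrium* if $\operatorname{supp}y\subseteq \mathrm{BR}(y)$. The game is *nondegenerate* if $|\mathrm{BR}(y)|\le|\operatorname{supp}y|$ for every mixed strategy $y$.

For a nonempty set $I$ of pure strategies, let
$$Z_I=\{d\in\mathbb R^N:\operatorname{supp}d\subseteq I,\ \mathbf 1^\top d=0\}.$$

**Definition 1.** A *basic equilibrium* is a pair $(y,I)$ such that $\operatorname{supp}y\subseteq I\subseteq\mathrm{BR}(y)$ and the form $d^\top Ad$ is nonsingular on $Z_I$. Its *Morse index* $m$ is the number of positive eigenvalues of this form on $Z_I$. Its *fixed point index* is $(-1)^m$.

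This is the fixed point index of $y$ as an equilibrium of a single population. The set $I$ serves only to keep our problems total on degenerate inputs, as the following lemma shows. We prove it in Appendix A.

**Lemma 1.** *In a nondegenerate game, every equilibrium $y$ is basic, and $I=\operatorname{supp}y$ is the only choice of $I$. Given any partnership game $A$, one can compute in polynomial time a nondegenerate partnership game whose equilibria map in polynomial time to basic equilibria of $A$ with the same Morse index.*

Throughout, $X$ is a fixed set of positive integers for which $m\in X$ can be tested in time polynomial in $m$.

> **Morse-Avoid($X$):** Given a partnership game, find a basic equilibrium whose Morse index is not in $X$.

By Lemma 1, every hardness result for this problem also holds for nondegenerate games. Finding an equilibrium of positive index is the case $X=\{1,3,5,\dots\}$.

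### 2.2 Total Search Problems

A *layered instance* is given by Boolean circuits that specify, for each node $u\in\{0,1\}^n$, whether $u$ is *live*, a *level* $V(u)\in\{0,\dots,2^n-1\}$, and a node $s(u)$. For a live node $u$, either $s(u)=u$, in which case $u$ is a *sink*, or $s(u)$ is a live node of level $V(u)+1$, called the *successor* of $u$. The *start node* $0^n$ is the only live node of level 0, and it is not a sink.

In a *line instance*, every node additionally has at most one predecessor, and a circuit computes it as $p(u)$. A live node without a predecessor is a *source* and has $p(u)=u$.

Finding a sink is PLS-complete for layered instances and SOPL-complete for line instances. These are the grid problems Sink-of-DAG and Sink-of-Potential-Line of [7], with invalid pointers removed and a new start node placed before the first row.

**Proposition 1 ([4, 7]).** CLS = PLS ∩ PPAD *and* SOPL = PLS ∩ PPADS.

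## 3 Upper Bounds

**Theorem 1.** *Morse-Avoid($X$) is in PLS for every $X$. It is in SOPL if $X$ contains no even number, and in CLS if $X$ is empty.*

*Proof.* Local search over supports finds a basic equilibrium of Morse index 0, which gives membership in PLS. We defer the details to Appendix B. By Proposition 1, it remains to show that finding a basic equilibrium is in PPAD and that finding one of even Morse index is in PPADS.

We use the following known facts. In a nondegenerate bimatrix game $(A,A')$ with positive entries, an equilibrium with supports $I,J$ has index $(-1)^{|I|+1}\operatorname{sign}(\det A_{IJ}\det A'_{IJ})$. Lemke–Howson paths are oriented by this index, so finding an equilibrium is in PPAD and finding one of index +1 is in PPADS [16, 19, 21].

By Lemma 1, and after adding a constant to all entries, we may assume that $A$ is nondegenerate and positive. Consider the imitation game [17] with $A'=\mathrm{Id}+\mathbf 1\mathbf 1^\top$. The best responses to a row strategy $y'$ are its most likely pure strategies, so this game is nondegenerate. Each equilibrium $(y',y)$ satisfies $\operatorname{supp}y\subseteq\operatorname{supp}y'\subseteq\mathrm{BR}(y)$. Thus $y$ is an equilibrium of $A$, and these three sets are equal to some set $I$.

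Let $m$ be the Morse index of $y$. We have $y^\top Ay>0$ and $y^\top Ad=0$ for all $d\in Z_I$. Hence $\det A_{II}$ has sign $(-1)^{|I|-1-m}$. Since $\det A'_{II}>0$, the index of $(y',y)$ is $(-1)^m$. ∎

## 4 From Circuits to Games

In this section, we reduce the design of hard games to the design of piecewise linear functions. It is convenient to switch to minimization.

### 4.1 Orthant Programs

An *orthant program* is a function $E(z)=\frac12z^\top Mz+q^\top z$ on $z\ge0$, where $M$ is symmetric and $d^\top Md>0$ for all nonzero $d\ge0$. A *basic point* is a pair $(z,I)$ with
$$z\ge0,\qquad \nabla E(z)\ge0,\qquad \operatorname{supp}z\subseteq I\subseteq\{j:\partial_jE(z)=0\}.$$
Its *Morse index* is the number of negative eigenvalues of $M_{II}$. The next lemma is proved in Appendix C by adding a slack strategy.

**Lemma 2.** *Given an orthant program, one can compute in polynomial time a partnership game whose basic equilibria map in polynomial time to basic points with the same Morse index.*

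### 4.2 Circuits and Selections

A *ReLU circuit* has an input vector $\xi$ with a lower bound on each coordinate, and gates $1,\dots,r$. Gate $j$ has an affine input $L_j(\xi,z_1,\dots,z_{j-1})$ and the value $z_j=L_j^+$. The output $f(\xi)$ is an affine function $L_0(\xi,z)$. We write $\ell_j(\xi)$ for the input of gate $j$ when the circuit is evaluated at $\xi$.

Fix $\delta,\varepsilon>0$ and a vector $o$. Gate $j$ is *strict* at $\xi$ if $|\ell_j(\xi)|>\delta$. A *selection* at $\xi$ is a vector $\theta\in[0,1]^r$ with $\theta_j=1$ if $\ell_j(\xi)>\delta$ and $\theta_j=0$ if $\ell_j(\xi)<-\delta$.

Replacing each gate by $z_j=\theta_jL_j$ gives an affine circuit. From now on, derivatives of quantities in a ReLU circuit refer to this affine circuit. We write $\nabla_\theta f$ for its gradient and $\mu_j$ for the derivative of its output with respect to the value of gate $j$.

**Definition 2.** The pair $(\xi,\theta)$ is *stationary* if
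$$G=\nabla_\theta f+\varepsilon(\xi-o)\ge0,$$
with equality in each coordinate in which $\xi$ exceeds its lower bound. A gate that is not strict is *convex* if $\mu_j>0$, and *concave* if $\mu_j<0$ and $0<\theta_j<1$.

Suppose that every gate is strict, convex, or concave. For a direction $d$, let $\dot\ell_j(d)$ be the derivative of the input of gate $j$ along $d$ when strict gates have slope $\theta_j$, convex gates have slope 0, and concave gates have slope 1.

**Lemma 3.** *Given a ReLU circuit and $\delta,\varepsilon,o$, one can compute in polynomial time an orthant program such that each basic point yields, in polynomial time, a stationary pair $(\xi,\theta)$. The basic point has Morse index $m$ whenever both of the following hold:*

1. *Every gate is strict, convex, or concave, and exactly $m$ gates are concave.*
2. *There is an $m$-dimensional space $U$ of directions, supported on coordinates in which $\xi$ exceeds its lower bound, such that every nonzero $d\in U$ satisfies $\dot\ell_j(d)=0$ for all convex gates and $\sum_{j\text{ concave}}\dot\ell_j(d)^2>\varepsilon\|d\|^2$.*

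*Proof.* Shift $\xi$ so that its lower bounds are zero. Introduce variables $z_j,z_j'\ge0$ for each gate. For a large $W\ge1$, let
$$E=L_0+\frac\varepsilon2\|\xi-o\|^2+\frac W2\sum_j\Big[(z_j-L_j)^2+(z_j'+L_j)^2-L_j^2\Big],$$
with the constant term dropped. Writing $\dot L_j$ for the linear part of $L_j$, the Hessian form is
$$Q=\varepsilon\|\dot\xi\|^2+W\sum_j\Big[(\dot z_j-\dot L_j)^2+(\dot z_j'+\dot L_j)^2-\dot L_j^2\Big].\tag{1}$$
The $j$-th bracket equals $(\dot z_j-\dot z'_j-\dot L_j)^2+2\dot z_j\dot z_j'$. So $Q\ge0$ on nonnegative directions, and $Q=0$ forces $\dot\xi=0$ and then, inductively, $\dot z_j=\dot z_j'=0$. Thus $E$ is an orthant program.

*Stationarity.* Fix a basic point with set $I$. The condition for $z_j'$ gives $z_j'=(-L_j)^+$. The derivative of the $j$-th summand of $E$ with respect to $L_j$ is therefore $\nu_j=W(L_j^+-z_j)$. Let
$$\mu_j=\frac{\partial L_0}{\partial z_j}+\sum_{k>j}\nu_k\frac{\partial L_k}{\partial z_j}.$$
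Then $\partial E/\partial z_j=W(z_j-L_j)+\mu_j$, so $z_j=(L_j-\mu_j/W)^+$. Consequently $\nu_j=\theta_j\mu_j$ for some $\theta_j\in[0,1]$, where we can take $\theta_j=1$ if $L_j>|\mu_j|/W$ and $\theta_j=0$ if $L_j<-|\mu_j|/W$.

Since $|\nu_j|\le|\mu_j|$, backward induction bounds all $|\mu_j|$ by a number $C$ of polynomial bit length that does not depend on $W$. Hence $|z_j-L_j^+|\le C/W$, and forward induction gives $|L_j-\ell_j(\xi)|\le C'/W$ for another such number $C'$. Choose $W>(C+C')/\delta$.

Now $\theta$ is a selection at $\xi$. The recursion for $\mu_j$ is the chain rule in the affine circuit, so it agrees with our earlier definition of $\mu_j$, and $\nabla_\xi E=G$. Thus $(\xi,\theta)$ is stationary.

*The Morse index.* We determine which variables of each gate lie in $I$.

- If $\ell_j(\xi)>\delta$, then $L_j>|\mu_j|/W$. So $z_j>0$ and $\partial E/\partial z'_j>0$, and only $z_j$ is in $I$. Likewise, if $\ell_j(\xi)<-\delta$, only $z_j'$ is in $I$.
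- If both variables are in $I$, then $z_j'=-L_j\ge0$ and $z_j=L_j-\mu_j/W\ge0$, so $\mu_j\le0$. A convex gate therefore has at most one variable in $I$.
- If $\mu_j<0$, then $z_j=0$ implies $\theta_j=0$, and $z_j'=0$ implies $\theta_j=1$. A concave gate therefore has both variables in $I$.

If $\dot z_j=0$ or $\dot z_j'=0$, the $j$-th bracket of (1) is a square. Hence $Q\ge0$ on the directions supported on $I$ that satisfy $\dot L_j=0$ for the $m$ concave gates. The Morse index is thus at most $m$.

Conversely, extend $d\in U$ to all variables as follows. For strict and concave gates, set $\dot z_j=\dot\ell_j(d)$ if $z_j$ is in $I$, and $\dot z_j'=-\dot\ell_j(d)$ if $z_j'$ is in $I$. Set all other gate coordinates to zero. Inductively, $\dot L_j=\dot\ell_j(d)$. The brackets of strict and convex gates vanish, so for $d\neq0$,
$$Q=\varepsilon\|d\|^2-W\sum_{j\text{ concave}}\dot\ell_j(d)^2<0 .$$
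The Morse index is thus at least $m$. ∎

## 5 Positive Index is SOPL-Complete

We represent each live node by a narrow *tube* whose floor descends as a time coordinate increases. Consecutive tubes overlap, and the later one is deeper. Outside the tubes, the function rises with time. The end of a line then gives a local minimum, while the beginning of a line gives a saddle point with exactly one direction of descent.

### 5.1 Tubes

The construction in this subsection applies to both kinds of instances. We set
$$Y=2^{n+4},\qquad K=2^{10}Y,\qquad \varepsilon=\frac1{200nY},\qquad \delta=\frac1{100nK}.$$
The inputs include two *registers* $x=(x^0,x^1)\in[-1,\infty)^{2n}$ and a *time* $t\ge0$. The vector $o$ has $x$-part $x_o=(0^n,s(0^n))$ and is zero elsewhere. We use the subcircuits
$$|\alpha|=2\alpha^+-\alpha,\qquad \min(\alpha,\beta)=\alpha-(\alpha-\beta)^+,$$
$$\psi(\alpha,\rho)=(\alpha-\rho)^++(-\alpha-\rho)^+,\qquad H(\alpha)=\big(8\alpha+\tfrac12\big)^+-\big(8\alpha-\tfrac12\big)^+.$$
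The value $H(\alpha)$ always lies in $[0,1]$. If $|\alpha|\ge\frac14$, then $H(\alpha)$ is the indicator of $\alpha>0$, both of its gates are strict, and its derivative is zero. We simulate Boolean circuits by $\mathrm{NAND}(\alpha,\beta)=H(\frac32-\alpha-\beta)$.

For $a\in\{0,1\}$, *tube $a$* is the following subcircuit. It *decodes* a vector $u$ by $u_k=H(x^a_k-\frac12)$. From $u$ it computes $s(u)$, the level $i=V(u)$, and a flag $b$ that is 0 if $u$ is live with $i\equiv a \pmod 2$, and 1 otherwise. For line instances it also computes $p(u)$. Even if $u$ is not Boolean, we have $b\in[0,1]$ and $0\le i\le2^n-1$. With $\sigma=t+3-10i$ and $\rho=\frac18+b$, the tube outputs
$$
\begin{aligned}
D^a={}&b+\psi(\sigma,6)+\sum_k\psi\big(|x^a_k-\tfrac12|-\tfrac12,\ \rho\big)\\
&+\sum_k\psi\big(x_k^{1-a}-s(u)_k,\ \rho+(2-\sigma)^+\big)
+\sum_k\psi\big(x_k^{1-a}-p(u)_k,\ \rho+(\sigma+2)^+\big).
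\end{aligned}
$$
For general layered instances, the last sum is omitted.

We call $\psi(\sigma,6)$ the *cap* and write $c_a\in[-1,1]$ for its derivative with respect to $\sigma$. The at most $6n$ gates of the other $\psi$-terms are the *walls*. In the order of the three sums, they are the *own*, *successor*, and *predecessor* walls. The second argument of $\psi$ is the *radius* of a wall. Because of the cap, we always have
$$t\le10i+3+D^a.\tag{2}$$

Tube $a$ is *near* if $D^a<\frac1{100}$. In that case each $x_k^a$ is within $0.15$ of a bit. So $u$ is Boolean, all decoding and Boolean gates are strict, and their outputs have derivative zero. Moreover $b=0$, $|\sigma|<6.01$, and $t<Y-2$. Each wall of a near tube thus has the form $(\pm(\chi-\beta)-\text{radius})^+$ for a coordinate $\chi$ of $x$ and a constant bit $\beta$, its *center*. The radius depends only on $t$, with a derivative in $[-1,1]$.

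**Lemma 4.** *Suppose that tube $a$ is near and decodes $u$.*

*(a) If $\sigma>5$ and $u$ has a successor, then tube $1-a$ decodes it, and $D^{1-a}\le D^a$.*

*(b) For line instances, if $\sigma<-5$ and $u$ has a predecessor, then tube $1-a$ decodes it, and $D^{1-a}=D^a-\psi(\sigma,6)$.*

*Proof.* In (a), the successor walls have radius $\frac18$, so each coordinate of $x^{1-a}$ is within $0.15$ of $s(u)$. Tube $1-a$ therefore decodes $s(u)$, with flag 0 and local time $\sigma-10\in(-5,-3.99)$. Its cap vanishes. Its successor walls and the predecessor walls of tube $a$ have radius above 5 and vanish too. Its own walls have the same total value as the successor walls of tube $a$. Its predecessor walls, if present, have the same total value as the own walls of tube $a$. Part (b) follows by exchanging the roles of successors and predecessors. ∎

In both of our reductions, $f$ is a nested minimum of at most four *pieces*. Two of them have the form
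$$T^a=-t-i^a+KD^a+\Phi,$$
where $i^a$ is the level computed by tube $a$, and $\Phi$ is a common term independent of $x$ and $t$. The other pieces are independent of $x$.

Under any selection, $\nabla_\theta f$ is a convex combination of the gradients of the pieces. We write $\lambda_a$ for the coefficient of $T^a$, and we call a piece *weighted* if its coefficient is positive. By the definition of a selection, the value of a weighted piece is at most $f+3\delta$. In particular, a piece is not weighted if another piece is smaller by at least 1.

**Lemma 5.** *Let $(\xi,\theta)$ be stationary for such a function $f$, and suppose that every weighted tube is near.*

*(a) Every wall $j$ of tube $a$ satisfies $K\lambda_a\theta_j\le10\varepsilon$.*

*(b) If some tube is weighted, then $\varepsilon t+\sum_a\lambda_a\partial_tT^a$ is within $\frac1{10}$ of $\sum_a\lambda_a(Kc_a-1)$.*

*(c) If tube $a$ is weighted and $c_a>0$, then it decodes a sink.*

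*(d) If no tube is weighted, or if $t<\frac1{100}$, then $x=x_o$.*

*Proof.* (a) We may assume that some tube is weighted. Fix a coordinate $\chi$ of $x$. Call a wall on $\chi$ *engaged* if it belongs to a weighted tube $a$ and has $\theta_j>0$. It then contributes $\pm K\lambda_a\theta_j$ to $G_\chi$. The only other contribution is $\varepsilon(\chi-o_\chi)$.

We claim that all engaged walls on $\chi$ have the same sign. Two engaged walls of opposite signs would need different centers and radii summing to at most $1+2\delta$. Within one tube, walls on $\chi$ with different centers are a successor wall and a predecessor wall, whose radii sum to more than 4. If both tubes are weighted, their local times differ by 10, so both exceed $3.9$ in absolute value. Every radius is then either $\frac18$ or greater than 5, and $\chi$ is within $0.15$ of a bit. Walls of large radius are not engaged, and walls of radius $\frac18$ are centered at that bit because both tubes are near. This proves the claim.

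If $\chi=-1$, no wall of positive sign is engaged, so $G_\chi<0$, which is impossible. Hence $G_\chi=0$. By the claim, each engaged wall satisfies $K\lambda_a\theta_j\le\varepsilon|\chi-o_\chi|$. All radii in a near tube are below $8.2$, so $|\chi-o_\chi|\le10$.

(b) Apart from $\lambda_a(Kc_a-1)$, only walls contribute to $\lambda_a\partial_tT^a$. By (a), the error is at most $120n\varepsilon+\varepsilon Y<\frac1{10}$.

(c) We have $\sigma\ge6-\delta$. If the decoded node had a successor, Lemma 4(a) would give $T^{1-a}\le T^a-1$, and tube $a$ would not be weighted.

(d) If $t<\frac1{100}$, a near tube has level 0. It therefore decodes the start node and has $\sigma\ge3$, so its engaged walls are centered at $x_o$. In either case of the statement, every nonzero contribution to $G_\chi$ has the sign of $\chi-o_\chi$. Stationarity forces $\chi=o_\chi$. ∎

### 5.2 Sources Have Morse Index One

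**Proposition 2.** *Given a line instance, one can compute in polynomial time an orthant program in which every basic point either has Morse index 1 or yields a sink in polynomial time.*

*Proof.* We apply Lemma 3 to
$$f(x,t)=\min\big(\min(T^0,T^1),\,B\big),\qquad T^a=-t-i^a-1+KD^a,\qquad B=t.$$
Let $(\xi,\theta)$ be the stationary pair of a basic point, and let $\lambda_B$ be the coefficient of $B$. If either tube decodes a sink, we return it. So assume that neither does.

*Weighted tubes are near.* A weighted tube has $T^a\le t+1$. By (2), we get $(K-2)D^a\le21i^a+8<2Y$, so the tube is near. Hence Lemma 5 applies.

*The time is positive.* If $t=0$, then $x=x_o$ by Lemma 5(d). Then $T^0=B-1$, and tube 1 is not near. So $\lambda_0=1$ and $c_0=0$, and Lemma 5(b) gives $G_t<0$, which is impossible. Thus $t>0$ and $G_t=0$.

*The point lies on a cap.* Some tube is weighted, since otherwise $G_t=1+\varepsilon t$. By Lemma 5(b),
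$$\Big|\lambda_B-\sum_a\lambda_a(1-Kc_a)\Big|\le\tfrac1{10}.$$
By Lemma 5(c), every weighted tube has $c_a\in[-1,0]$. It follows that $\lambda_B>0$ and $(K+2)(\lambda_0+\lambda_1)\ge\frac9{10}$. Fix a tube $a$ with the larger coefficient, so that $K\lambda_a>0.4$. Let $u$ be its node and $\sigma$ its local time.

By Lemma 5(a), every wall of tube $a$ has $\theta_j<1$, and hence input at most $\delta$. The walls therefore contribute at most $6n\delta=0.06/K$ to $D^a$. On the other hand, $B$ is weighted, so
$$T^0,\,T^1\ \ge\ t-3\delta.\tag{3}$$
This gives $KD^a>0.9$, so the cap exceeds $0.8/K>\delta$. Since $c_a\le0$, we conclude that $\sigma<-6-\delta$.

*The node is a source.* If $u$ had a predecessor, then $i^a\ge1$, and Lemma 4(b) would give $T^{1-a}\le-t-i^a+0.06$. This contradicts (3). So $u$ is a source, and $p(u)=u$.

*The Morse index.* The predecessor walls of tube $a$ have radius $\frac18$, so both registers are within $0.15$ of $u$ in every coordinate. Tube $1-a$ thus decodes $u$ as well. It has the same local time $\sigma$, and its flag is 1 because the parity is wrong. Its own and predecessor walls have radius $\frac98$ and are centered at $u$, and its successor walls have radius above 9. So all its walls are strict.

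In both tubes, all gates other than walls are strict, because $\sigma<-6-\delta$ and both registers are close to Boolean. The gate of $\min(T^0,T^1)$ is strict because $D^{1-a}\ge1$, $D^a<\frac1{100}$, and the levels agree.

This leaves the walls of tube $a$ and the gate of the outer minimum. Each of these walls has $\mu_j=K\lambda_a>0$, so it is strict or convex. The outer gate has $\mu_j=-1$ and $\theta_j=\lambda_B\in(0,1)$, so it is concave.

Let $d$ be the unit vector in direction $t$. The successor walls of tube $a$ are strict, and its other walls have constant radius. Hence $\dot\ell_j(d)=0$ for all convex gates. Along $d$, the piece $T^a$ has slope $-1-K$ and $B$ has slope 1, so the concave gate has $\dot\ell_j(d)^2=(K+2)^2>\varepsilon$. By Lemma 3, the Morse index is 1. ∎

Proposition 2, Lemmas 1 and 2, and Theorem 1 together answer Question 1.

**Theorem 2.** *Finding a basic equilibrium of positive index in a partnership game is SOPL-complete, even for nondegenerate games. The same holds for Morse-Avoid($\{1\}$).*

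## 6 Avoiding Morse Index Two is PLS-Complete

The saddle points in Section 5 arise because the tubes descend in time while the background $B$ rises. We now let the background descend as well. Then the beginning of a tube is never stationary, and tubes may merge freely.

The background must still lead somewhere. We use one more coordinate to steer it into a *ramp* that returns to the start tube. The resulting loop encloses a single stationary point, which has Morse index 2.

**Proposition 3.** *Given a layered instance, one can compute in polynomial time an orthant program in which every basic point either has Morse index 2 or yields a sink in polynomial time.*

*Proof.* We use tubes without predecessor walls and add an input $w\ge0$. Let
$$T^a=-t-i^a-2Y-1+K(D^a+w),\qquad R=Kt+w-2Y,\qquad B=|t+w-Y|+\tfrac t2,$$
and apply Lemma 3 to
$$f(x,t,w)=\min\big(\min(\min(T^0,T^1),R),\,B\big).$$
Let $(\xi,\theta)$ be the stationary pair of a basic point, and let $\lambda_R,\lambda_B$ be the coefficients of $R$ and $B$. As before, assume that neither tube decodes a sink.

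A weighted tube has $T^a\le B+1\le\frac32t+w+Y+1$. By (2), this gives $(K-3)(D^a+w)\le5Y$, so $D^a+w<\frac1{100}$. Thus weighted tubes are near, and Lemma 5 applies. Moreover, if some tube is weighted, then $t+w<Y-1$. In that case the gate of $B$ is strict, and $B$ has gradient $(-\frac12,-1)$ in $(t,w)$. We distinguish three cases.

*Case 1: No tube is weighted.* By Lemma 5(d), we have $x=x_o$. If $w>Y+1$, both $R$ and $B$ have $w$-derivative 1, so $G_w>0$, which is impossible. Hence $w\le Y+1$. The term $|t+w-Y|$ has equal derivatives in $t$ and $w$, so
$$G_t-G_w=\tfrac12\lambda_B+(K-1)\lambda_R+\varepsilon(t-w)>0.$$
Since $G_w\ge0$, we get $G_t>0$ and therefore $t=0$. Then $R\le B-Y$, so $\lambda_R=1$. This gives $G_w>0$ and therefore $w=0$. But at $(x_o,0,0)$ we have $T^0=R-1$, so $R$ is not weighted, a contradiction.

*Case 2: Some tube is weighted, and $R$ is not.* By Lemma 5(c), every weighted tube has $c_a\le0$. By Lemma 5(b),
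$$G_t\le-\tfrac12\lambda_B-\lambda_0-\lambda_1+\tfrac1{10}<0,$$
which is impossible.

*Case 3: Some tube and $R$ are both weighted.* From $R\le B+1$ we get $(K-\frac32)t\le3Y+1$, so $t<\frac1{100}$. By Lemma 5(d), we have $x=x_o$.

Tube 0 decodes the start node, with $\sigma\in[3,3.01]$ and $D^0=0$. Tube 1 decodes its successor, with $\sigma\in[-7,-6.99]$ and $D^1\ge0.99$. Every wall of either tube has input at most $-\frac18$. So all gates of both tubes are strict, as is the gate of $\min(T^0,T^1)$, and $\lambda_1=0$. In $(t,w)$, the gradients of $T^0$, $R$, and $B$ are
$$(-1,K),\qquad (K,1),\qquad (-\tfrac12,-1).$$

If $w=0$, then $T^0\le R-1$, contradicting that $R$ is weighted. So $w>0$ and
$$0=G_w=K\lambda_0+\lambda_R-\lambda_B+\varepsilon w,$$
which forces $\lambda_B>0$. This in turn gives $t>0$, because $R\le B-Y$ at $t=0$.

All of $\lambda_0,\lambda_R,\lambda_B$ are thus positive. The gates of the two outer minima therefore have $0<\theta_j<1$, and their values of $\mu_j$ are $-(\lambda_0+\lambda_R)$ and $-1$. Both gates are concave, and all other gates are strict.

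For a direction $d=(\dot t,\dot w)$, the values $\dot\ell_j(d)$ of these two gates are the derivatives of $T^0-R$ and of $R-B$. They are the entries of
$$\begin{pmatrix}-K-1&K-1\\ K+\frac12&2\end{pmatrix}\begin{pmatrix}\dot t\\ \dot w\end{pmatrix}.$$
This matrix has a determinant of absolute value at least $K^2$ and Frobenius norm at most $2K$. Its smallest singular value is therefore at least $K/2>\sqrt\varepsilon$. By Lemma 3, the Morse index is 2. ∎

Proposition 3, Lemmas 1 and 2, and Theorem 1 together answer Question 2.

**Theorem 3.** *Morse-Avoid($\{2\}$) is PLS-complete, even for nondegenerate games.*

## 7 Arbitrary Sets of Morse Indices

Morse indices add when we sum programs in disjoint variables. Our two constructions therefore suffice for a full classification.

**Theorem 4.** *Morse-Avoid($X$) is*

- *CLS-complete if $X$ is empty,*
- *SOPL-complete if $X$ is nonempty and contains only odd numbers, and*
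- *PLS-complete if $X$ contains an even number.*

*In each case, hardness holds for nondegenerate games.*

*Proof.* Membership is Theorem 1. For empty $X$, hardness is the theorem of Ghosh and Hollender [6] that finding a symmetric equilibrium of a partnership game is CLS-hard.

A sum of orthant programs in disjoint variables is an orthant program with a block diagonal matrix. Each of its basic points restricts to a basic point of every summand, and its Morse index is the sum of their Morse indices.

Suppose that $2h\in X$. Given a layered instance, sum $h\ge1$ copies of the program from Proposition 3. If no summand yields a sink, the Morse index is exactly $2h$. Hence every basic point with Morse index outside $X$ yields a sink.

Suppose that $2h+1\in X$. Given a line instance, sum the program from Proposition 2 and $h\ge0$ copies of the program from Proposition 3, all built from this instance. If no summand yields a sink, the Morse index is exactly $2h+1$. Again, every basic point with Morse index outside $X$ yields a sink.

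Lemma 2 turns these programs into partnership games, and Lemma 1 makes the games nondegenerate. ∎

## 8 Discussion

We have determined the complexity of every selection criterion for partnership games that forbids a fixed set of positive Morse indices. Only three classes occur, and parity alone decides among them. In particular, SOPL describes a problem whose entire input is a symmetric matrix.

Our reductions use payoffs of polynomial bit length and ask for exact equilibria. We do not know whether the classification persists when payoffs are given in unary. The perturbation in Lemma 1 and the penalty weight in Lemma 3 would both have to be replaced.

It would also be interesting to know whether positive index leads to SOPL-completeness in other potential games, such as congestion games. Our gate penalty relies on squared variables, which multilinear potentials do not provide directly.

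## A Proof of Lemma 1

Let $y$ be an equilibrium of a nondegenerate game. Then $\operatorname{supp}y=\mathrm{BR}(y)$, and we call this set $I$. Suppose that the form is singular on $Z_I$. Then some nonzero $d\in Z_I$ has $(Ad)_i$ constant over $i\in I$. As we move from $y$ along $d$, the strategies in $I$ remain best responses until a new best response appears or a probability drops to zero. Either event contradicts nondegeneracy. So $(y,I)$ is basic.

For the second statement, we use a symmetric version of the usual lexicographic perturbation. Scale $A$ to have integer entries. Let $\Delta$ be a number of polynomial bit length that bounds the absolute values of all subdeterminants of
$$\begin{pmatrix}A&-\mathbf 1\\ \mathbf 1^\top&0\end{pmatrix},$$
and let $\tau=1/(2\Delta+2)$. A nonzero integer polynomial whose coefficients are bounded by $\Delta$ has, at $\tau$, the sign of its lowest nonzero coefficient. Define
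$$\tilde A_{ij}=A_{ij}+\tau^i+\tau^j .$$
This matrix is symmetric, and it induces the same form as $A$ on every $Z_I$. Its best responses to $y$ are the maximizers of $(Ay)_i+\tau^i$.

Suppose that a strategy with support $J$ has a set $I$ of $|J|+1$ best responses in $\tilde A$. Then the system
$$(Ay)_i-v=-\tau^i\quad(i\in I),\qquad \mathbf 1^\top y=1\tag{4}$$
is solvable in the unknowns $(y_J,v)$. It has more equations than unknowns, so its coefficient matrix has a nonzero left null vector with integer entries bounded by $\Delta$. Applying this vector to the right-hand side gives a nonzero polynomial as above that vanishes at $\tau$, a contradiction. So $\tilde A$ is nondegenerate.

Now take an equilibrium of $\tilde A$ with support $I$. The form is nonsingular on $Z_I$, so (4) is a nonsingular system in $(y_I,v)$. By Cramer's rule, each $y_i$ and each slack $v-(Ay)_j-\tau^j$ is an integer polynomial in $\tau$ with coefficients bounded by $\Delta$, divided by a fixed positive integer. These quantities are nonnegative at $\tau$, so their constant terms are nonnegative. Solving (4) with $\tau$ replaced by 0 therefore gives a basic equilibrium of $A$ with the same set $I$, and hence with the same Morse index. ∎

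## B Membership in PLS

Call a nonempty set $I$ a *peak* if the form is negative definite on $Z_I$ and the maximizer $y^I$ of $y^\top Ay$ subject to $\operatorname{supp}y\subseteq I$ and $\mathbf 1^\top y=1$ is positive on $I$. Singletons are peaks. We can recognize peaks and compute $y^I$ in polynomial time. The values of peaks are rationals of polynomial bit length, so scaling and rounding turns them into integers while preserving strict inequalities.

If $y^I$ is an equilibrium, then $(y^I,I)$ is a basic equilibrium of Morse index 0. Otherwise, we compute a better peak as follows. Moving from $y^I$ a short rational distance toward a pure best response gives a point $y$ of strictly larger value. With $J=\operatorname{supp}y$, we then repeat the following step.

- If the form is not negative definite on $Z_J$, compute a nonzero rational $d\in Z_J$ with $d^\top Ad\ge0$ by symmetric Gaussian elimination. Choose its sign so that $y^\top Ad\ge0$, and move along $d$ until a probability becomes zero.
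- Otherwise, move toward $y^J$ until a probability becomes zero or $y^J$ is reached. If no probability becomes zero, stop and return the peak $J$.

The value never decreases, and every step that does not stop shrinks the support. So there are at most $N$ steps. Up to normalization, each step applies to $y$ a linear map whose entries have bit length polynomial in that of $A$. All numbers therefore keep polynomial length, and we obtain a PLS problem whose local optima are basic equilibria of Morse index 0. ∎

In a degenerate game, such an equilibrium need not be a local maximum. There is thus no conflict with the NP-hardness of finding local optima of general quadratic programs [1].

## C Proof of Lemma 2

Let $\gamma>0$ be the minimum of $d^\top Md$ over the unit simplex. The optimal value of a rational quadratic program over a polytope is a rational number of polynomial bit length [20]. We can therefore compute in polynomial time a number $\Gamma>\|q\|_\infty/\gamma$.

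The game has one strategy for each variable and an additional strategy 0. Extend $M$ and $q$ by zeros at index 0, and let
$$A_{ij}=-\Gamma M_{ij}-q_i-q_j.$$
For a mixed strategy $y$, let $z$ be the vector $\Gamma y$ with coordinate 0 removed. Then
$$(Ay)_i-(Ay)_0=-(Mz+q)_i.\tag{5}$$

Let $(y,I)$ be a basic equilibrium. By (5), we have $(Mz+q)_i\le0$ on the support of $z$, so $z^\top Mz+q^\top z\le0$. If $y_0=0$, then $\mathbf 1^\top z=\Gamma$, and this inequality gives $\gamma\Gamma^2\le\|q\|_\infty\Gamma$. That contradicts the choice of $\Gamma$. So $y_0>0$, and strategy 0 is a best response. By (5), the pair $(z,I\setminus\{0\})$ is then a basic point.

Finally, deleting coordinate 0 identifies $Z_I$ with $\mathbb R^{I\setminus\{0\}}$, and $d^\top Ad=-\Gamma\,d^\top Md$ for $d\in Z_I$. The two Morse indices are therefore equal. ∎
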